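\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{clm}{Claim}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}

\title{On Multiple Round Sponsored Search Auctions with Private Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colini-Baldeschi, Henzinger, Leonardi, and Starnberger gave a randomized, incentive compatible, and Pareto optimal auction for sponsored search with several rounds, several slots per round, and budgets. Their auction, like its counterpart for polymatroids due to Goel, Mirrokni, and Paes Leme, has to know the budgets. We remove this assumption and determine which guarantees survive.

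We prove three results.
(1)~For every polymatroid, and so for multi-round sponsored search with arbitrary click-through rates, demand constraints, and interest sets, we give an auction for \emph{private} valuations and \emph{private} budgets. It is incentive compatible and individually rational in expectation, and every realized outcome respects the budgets and is Pareto optimal.
(2)~For public budgets, any number of bidders, and any polymatroid, the clinching auction is, up to ties, the only auction that is incentive compatible, individually rational, and Pareto optimal in expectation.
(3)~The guarantees in (1) cannot be extended by Pareto optimality in expectation, already for three bidders and two slots. For divisible slots they cannot be extended by ex-post individual rationality either.
\end{abstract}

\section{Introduction}

An advertiser in a \emph{sponsored search} auction competes for slots on many result pages (rounds). His valuation is proportional to the click-through rate (CTR) that he obtains, he may hold only a limited number of slots per page, and a single budget covers all pages. The main result of Colini-Baldeschi et al.~\cite{CHLS} is a randomized auction for this setting that is incentive compatible and individually rational in expectation, and Pareto optimal both ex post and in expectation. Goel et al.~\cite{GMP} independently treated all polymatroid constraints. Both papers assume \emph{public} budgets.

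For deterministic auctions this assumption is necessary, as Dobzinski et al.~\cite{DLN} showed. For randomized auctions it need not be. Bhattacharya et al.~\cite{BCMX} proved that the clinching auction for one divisible item is \emph{budget monotone}: no bidder profits from understating his budget. Overstating can be deterred by sometimes collecting the whole reported budget, and this yields a randomized auction for private budgets. D\"utting et al.~\cite{DHS} extended it to slots of different qualities without demand constraints, a setting that reduces to one item. They list the existence of a randomized auction for private budgets as open for multi-keyword sponsored search, for public interest sets, and for polymatroids~\cite[Tables~1 and~2]{DHS}. We know of no later progress on these cases.

We settle all three. For every polymatroid there is an auction for private budgets with the guarantees asked for in~\cite{BCMX,DHS}: incentive compatibility and individual rationality in expectation, no positive transfers, and ex-post Pareto optimality (Theorem~\ref{thm:main}).

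One would like to keep the remaining guarantee of~\cite{CHLS}, Pareto optimality in expectation, as well. Our auction does not have it, and we prove that no auction for private budgets does (Theorem~\ref{thm:impossible}). Thus for sponsored search the two notions of Pareto optimality lead to opposite answers, although for one item they can be achieved together.

\medskip\noindent{\bf Technical contributions.}

(1) The approach of~\cite{BCMX} fails here, because the clinching auction is not budget monotone once there are two slots. A larger budget weakens one rival, this strengthens a second rival, and the second effect can prevail. We run the auction on independent \emph{exponentially distributed} budgets whose means are the reports. Read backwards in time, the auction preserves both volume and the coordinatewise order. It follows that the unspent budget of a bidder has a hazard rate at least that of his initial budget. This one inequality shows that the true budgets suffice to pay for the outcome, and that expected utility is monotone in the reported budget.

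(2) Pareto optimality expresses the allocation as a Lipschitz function of the bidders' utilities, and incentive compatibility expresses the utilities as integrals of the allocation. A Gronwall argument shows that this system has only one solution (Theorem~\ref{thm:unique}). Uniqueness was proved in~\cite{DLN} for two bidders and identical items.

(3) We solve the clinching auction in closed form on an instance with three bidders and find a profitable understatement of a budget. By uniqueness, the instance defeats every auction that is Pareto optimal in expectation.

\medskip\noindent{\bf Further related work.}
Clinching is due to Ausubel~\cite{Ausubel}. Fiat et al.~\cite{FLSS} introduced interest sets, and~\cite{GMP14,HS} extend polyhedral clinching to concave payment constraints and to indivisible goods, always with public budgets. Private budgets can be handled for a single round of indivisible slots~\cite{AMPP,ABHLT}, and for one divisible good under a solution concept weaker than dominant strategies~\cite{Baisa}. Our deterministic subroutine is the polyhedral clinching auction of~\cite{GMP} in different coordinates, and the all-or-nothing payments are taken from~\cite{BCMX}. That time reversal makes a competitive system order preserving is a standard fact about monotone dynamical systems~\cite{Smith}.

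Section~\ref{sec:def} defines the model and Section~\ref{sec:clinch} the deterministic subroutine. Section~\ref{sec:random} contains the auction for private budgets, Section~\ref{sec:unique} the uniqueness theorem, and Section~\ref{sec:imp} the impossibility results. The longer proofs are in the appendix.

\section{Problem statement and definitions}\label{sec:def}

Let $I=\{1,\dots,n\}$ be the set of bidders. Bidder $i$ has a private valuation $v_i\in V$ and a private budget $b_i>0$. The set $V$ is either $(0,\infty)$ or a \emph{grid} $\{\gamma_1<\gamma_2<\cdots\}$ of positive numbers tending to infinity, such as the positive integers used in~\cite{CHLS}. We put $\gamma_0=0$ and call $\sup_t(\gamma_{t+1}-\gamma_t)$ the \emph{mesh}. For a vector $y$ we write $y(S)=\sum_{i\in S}y_i$.

\medskip\noindent{\bf The polymatroid case.}
We are given a monotone submodular function $f$ on $2^I$ with $f(\emptyset)=0$ and $F:=f(I)>0$. An \emph{allocation} $(c,p)$ consists of capacities $c\ge0$ and payments $p$. It is \emph{legal} if $c(S)\le f(S)$ for all $S$ and $p\le b$. Such a $c$ is a \emph{base} if $c(I)=F$. The function
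\[
g(S):=F-f(I\setminus S)
\]
is supermodular, and $c$ is a base if and only if $c(I)=g(I)$ and $c(S)\ge g(S)$ for all $S$.

\medskip\noindent{\bf The sponsored search case.}
There is a set $R$ of rounds. Each round has slots with public nonnegative qualities, which may differ between rounds. Bidder $i$ has a public interest set $R_i\subseteq R$ and may receive at most $\kappa_i$ slots in each round of $R_i$, where $\kappa_i$ is public. His capacity $c_i$ is the total quality of his slots divided by $|R|$. This contains the divisible, indivisible, and combinatorial cases of~\cite{CHLS}.

As in~\cite{GMP}, this is a polymatroid case. Let $f(S)$ be the average over $r\in R$ of the total quality of the best $\sum_{i\in S:\,r\in R_i}\kappa_i$ slots of round $r$ (all slots, if there are fewer). Each term is a concave nondecreasing function of an additive one, so $f$ is monotone and submodular. Every assignment satisfies $c(S)\le f(S)$. If the bidders take their best remaining slots in some order, we obtain the greedy base for that order, and every base is a convex combination of greedy bases~\cite{Edmonds}. So every base is the capacity vector of a fractional assignment, and the mean of a lottery over assignments of indivisible slots.

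\medskip\noindent{\bf Properties of the auctions.}
The utility of bidder $i$ is $v_ic_i-p_i$ if $p_i\le b_i$, and $-\infty$ otherwise, as in~\cite{BCMX,DHS,GMP}. The utility of the auctioneer is $p(I)$. A legal allocation is \emph{Pareto optimal} if no legal allocation raises one of these $n+1$ utilities without lowering another. In particular, we allow fractional reallocations in this comparison.

An \emph{auction} maps the reports to a random allocation that is legal for the reported budgets and makes no positive transfers, that is, $p\ge 0$. It is \emph{incentive compatible in expectation} if the true pair $(v_i,b_i)$ maximizes the expected utility of $i$, whatever the others report. It is \emph{individually rational in expectation} if this utility is nonnegative. It is \emph{ex-post Pareto optimal} if every realized allocation is Pareto optimal, and \emph{Pareto optimal in expectation} if $(\E c,\E p)$ is.

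\section{Deterministic clinching auction}\label{sec:clinch}

\subsection{Characterization of Pareto optimality}

\begin{lem}[Goel et al.~\cite{GMP}]\label{lem:po}
A legal allocation $(c,p)$ is Pareto optimal if and only if $c$ is a base and, for every $i$ with $p_i<b_i$, there is a set $S\ni i$ with $c(S)=f(S)$ and $v_k\ge v_i$ for all $k\in S$.
\end{lem}

The statement in~\cite{GMP} has one set, containing $i$ but not $k$, for each $k$ with $v_k<v_i$. The two forms are equivalent because the sets with $c(S)=f(S)$ are closed under intersection and union.

\subsection{The auction}

The auction is run with budgets $\beta_i>0$, which will later differ from the reports. Its state consists of a price $\pi_i\ge0$ and a \emph{wealth} $w_i$ for each bidder. From these we define the \emph{cap} $D_i=w_i/\pi_i$, with $D_i=\infty$ if $\pi_i=0$, the \emph{clinched capacity} $c_i$, and the \emph{leftover} $\ell_i$:
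\begin{equation}\label{eq:c}
c_i=\max_{S\ni i}\bigl(g(S)-D(S\setminus\{i\})\bigr),\qquad \ell_i=w_i-\pi_ic_i .
\end{equation}
Thus $c_i$ is what must go to $i$ when the other bidders are limited by their caps. It does not depend on $w_i$ or $\pi_i$, and it is continuous and nonincreasing in the other wealths. If $\pi_i>0$, then
\begin{equation}\label{eq:slack}
\ell_i/\pi_i=\min_{S\ni i}\bigl(D(S)-g(S)\bigr).
\end{equation}
A set $S$ is \emph{tight} if $D(S)=g(S)$.

Algorithm~\ref{alg:clinch} describes the auction on a grid. It uses two operations, \emph{exit} and \emph{raise}. The quantities in~\eqref{eq:c} always refer to the current state. The sequence of operations depends on $v$ but not on $\beta$. The \emph{spending} of bidder $i$ is $s_i:=\beta_i-\ell_i^*$.

\begin{algorithm}[ht]
\caption{Clinching auction on a grid.}\label{alg:clinch}
\begin{algorithmic}[1]
\Procedure{Clinch}{$v,\beta$}
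\State $\pi_i\gets0;\ w_i\gets\beta_i\quad\forall i\in I$
\For{$t=0,1,2,\dots$}
\For{each $i$ with $v_i=\gamma_t$, in order of index}
\State $\ell_i^*\gets\ell_i;\ w_i\gets\pi_ic_i$ \Comment{exit}
\EndFor
\State \textbf{if} all bidders have exited \textbf{then return} $(c,\ell^*)$
\For{$i=1,\dots,n$}
\State $w_i\gets w_i+(\gamma_{t+1}-\gamma_t)c_i;\ \pi_i\gets\gamma_{t+1}$ \Comment{raise}
\EndFor
\EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

For $V=(0,\infty)$ we use the \emph{continuous clinching auction}. It has a common price $\pi$ and the same exits, and between exits the wealths follow $dw_i/d\pi=c_i$, starting from $w=\beta$.

\begin{lem}\label{lem:basic}
For all $v$ and $\beta$ the following hold.
\begin{itemize}
\item[(a)] On a grid, caps never increase and leftovers stay nonnegative. At every moment, $\{k\mid\ell_k=0\}$ is the largest tight set, and it contains all bidders who have exited.
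\item[(b)] The output $c$ is a base. If $\ell_i^*>0$, there is a set $S\ni i$ with $c(S)=f(S)$ and $v_k\ge v_i$ for all $k\in S$.
\item[(c)] We have $0\le s_i\le\beta_i$, and reporting $v_i$ maximizes $v_ic_i-s_i$. There is a number $c_i^0\ge0$, independent of $v_i$ and $\beta_i$, such that $v_ic_i-s_i\ge v_ic_i^0$, and such that $c_i=c_i^0$ if $s_i=0$.
\item[(d)] On a grid, let $v_i=\gamma_t$, and let $s_i^{(m)}$ be the value of $\beta_i-\ell_i$ when $\pi_i$ is raised from $\gamma_m$. Then
\[
v_ic_i-s_i=v_ic_i^0+v_i\sum_{m=1}^{t-1}\Bigl(\frac1{\gamma_m}-\frac1{\gamma_{m+1}}\Bigr)s_i^{(m)} .
\]
\item[(e)] Along grids that contain $v_1,\dots,v_n$ and whose mesh tends to zero, the run and its output converge to those of the continuous auction.
\end{itemize}
\end{lem}

By Lemmas~\ref{lem:po} and~\ref{lem:basic}, taking $\beta=b$ and $p=s$ gives an incentive compatible, individually rational, and Pareto optimal auction for public budgets.

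\section{Randomized auction for private budgets}\label{sec:random}

Given reports $(v,b)$, our auction proceeds as follows.
\begin{enumerate}
\item Draw independent exponential random variables $\beta_i$ with means $b_i$.
\item Run the clinching auction on $(v,\beta)$ and obtain $(c,\ell^*)$.
\item If $\ell_i^*=0$, charge bidder $i$ the amount $b_i$. Otherwise charge him nothing with probability
\[
q_i:=\frac{\E\,\ell_i^*}{b_i\Pr[\ell_i^*>0]},
\]
and charge him $b_i$ with probability $1-q_i$. Here $\E$ and $\Pr$ refer to Step~1.
\item If the slots are divisible, allocate $c$. If they are indivisible, write $c$ as a convex combination of greedy bases and draw one of the corresponding assignments.
\end{enumerate}

\begin{thm}\label{thm:main}
For every polymatroid, and for grid or real valuations, this is a well-defined auction for private valuations and private budgets. It is incentive compatible in expectation, individually rational in expectation, and ex-post Pareto optimal. In particular, this holds for multi-round sponsored search with divisible or indivisible slots.
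\end{thm}

The proof rests on the following lemma. A \emph{moment} is a position in the sequence of operations of Algorithm~\ref{alg:clinch}.

\begin{lem}\label{lem:key}
Fix a grid, valuations $v$, a moment, and a bidder $i$, and let $\beta$ be drawn as in Step~1. Then $e^{x/b_i}\Pr[\ell_i>x]$ is nonincreasing in $x\ge0$.
\end{lem}

\begin{lem}\label{lem:cons}
On a grid, at every moment before the exit of bidder $i$:
(a) $\E\,\ell_i\le b_i\Pr[\ell_i>0]$, and
(b) the expected spending $\E[\beta_i-\ell_i]$ is nondecreasing in $b_i$.
\end{lem}

\begin{proof}
For (a), integrate $\Pr[\ell_i>x]\le e^{-x/b_i}\Pr[\ell_i>0]$ over $x\ge0$.

For (b), put $\theta=1/b_i$ and $h(x,t)=\Pr[\ell_i\le x\mid\beta_i=x+t]$. The function $h$ does not depend on $\theta$, since the run sees $b_i$ only through $\beta_i$. Hence
\[
L(x,\theta):=\int_0^\infty e^{-\theta t}h(x,t)\,dt
\]
is nonincreasing in $\theta$. Since $\ell_i\le\beta_i$,
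\[
\Pr[\ell_i>x]=\int_0^\infty\theta e^{-\theta(x+t)}\bigl(1-h(x,t)\bigr)\,dt=e^{-\theta x}\bigl(1-\theta L(x,\theta)\bigr).
\]
So by Lemma~\ref{lem:key}, $L$ is nondecreasing in $x$. Finally,
\[
\E[\beta_i-\ell_i]=\int_0^\infty\bigl(e^{-\theta x}-\Pr[\ell_i>x]\bigr)\,dx=\int_0^\infty e^{-z}L(z/\theta,\theta)\,dz .
\]
When $\theta$ decreases, the changes in both arguments of $L$ weakly increase the integrand.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first check that $q_i\le1$. On a grid this is Lemma~\ref{lem:cons}(a). For real valuations, let $\ell^G$ be the value of $\ell_i^*$ on a grid $G$, and refine $G$ as in Lemma~\ref{lem:basic}(e). Then $\ell^G\to\ell_i^*$ for every $\beta$. For $0<y<x$, Lemma~\ref{lem:key} gives
\[
\Pr[\ell_i^*>x]\le\liminf_G\Pr[\ell^G>x]\le e^{-(x-y)/b_i}\limsup_G\Pr[\ell^G>y]\le e^{-(x-y)/b_i}\Pr[\ell_i^*>0].
\]
Letting $y\to0$ and integrating over $x$ gives $q_i\le1$.

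Every payment is $0$ or $b_i$, so the allocation is legal and there are no positive transfers. If $p_i<b_i$ then $\ell_i^*>0$, so $(c,p)$ is Pareto optimal by Lemmas~\ref{lem:basic}(b) and~\ref{lem:po}. This survives Step~4, because an equality $c(S)=f(S)$ must hold for every base of positive weight in the convex combination.

The expected payment of $i$ is $b_i-\E\,\ell_i^*=\E s_i$. Hence his expected utility under truthful reporting is $U(v_i,b_i):=\E[v_ic_i-s_i]$. By Lemma~\ref{lem:basic}(c) it is at least $v_i\E c_i^0\ge0$. On a grid, Lemmas~\ref{lem:basic}(d) and~\ref{lem:cons}(b) show that $U$ is nondecreasing in $b_i$. The same follows for real valuations by bounded convergence, as $0\le v_ic_i-s_i\le v_iF$.

Now let $i$ report $(v_i',b_i')$. If $b_i'\le b_i$, we apply Lemma~\ref{lem:basic}(c) for each $\beta$ and find that his expected utility is at most $U(v_i,b_i')\le U(v_i,b_i)$. If $b_i'>b_i$ and his expected payment is positive, he pays $b_i'$ with positive probability, and his expected utility is $-\infty$. If his expected payment is zero, then $s_i=0$ almost surely, and his expected utility is $v_i\E c_i^0\le U(v_i,b_i)$.
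\end{proof}

On a grid, Step~3 can be carried out without computing $q_i$, by running the auction backwards once for each bidder; see the end of Appendix~\ref{app:key}. For integer valuations, Steps~1--3 then need $O(n^2\max_iv_i)$ evaluations of~\eqref{eq:c}, each of which is a submodular minimization. As in~\cite{CHLS}, the number of price steps is pseudo-polynomial.

\section{Uniqueness for public budgets}\label{sec:unique}

Fix budgets $b$. Let $u_i^*(v)$ be the utility of bidder $i$ in the continuous clinching auction with $\beta=b$ and $p=s$. We call $v$ \emph{tie-free} if its entries are distinct.

\begin{thm}\label{thm:unique}
Consider any polymatroid and any auction for the public budgets $b$ that is incentive compatible, individually rational, and Pareto optimal, all in expectation. Let $v$ be tie-free.
\begin{itemize}
\item[(a)] If $V=(0,\infty)$, the expected capacities and payments at $v$ are those of the continuous clinching auction.
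\item[(b)] If $V$ is a grid of mesh at most $\varepsilon$, the expected utilities $u_i(v)$ satisfy
\[
\sum_{i\in I}|u_i(v)-u_i^*(v)|\le2n^2F\varepsilon\,\exp\Bigl(\frac{4nF\,v(I)}{\min_ib_i}\Bigr).
\]
\end{itemize}
\end{thm}

\section{Impossibility results for private budgets}\label{sec:imp}

Consider three bidders with $\kappa_i=1$ who are interested in all rounds. There are any number of rounds, each with two slots of qualities $8$ and $1$. In this instance the clinching auction is not budget monotone.

\begin{lem}\label{lem:example}
There are rational numbers $a>1$ and $v_1<v_2<v_3$ such that $u_1^*(v)=0$ for the budgets $(a,8,38)$, and $u_1^*(v)>0$ for the budgets $(1,8,38)$.
\end{lem}

\begin{thm}\label{thm:impossible}
For this instance, no auction for private budgets is incentive compatible, individually rational, and Pareto optimal in expectation. This holds for divisible and indivisible slots, for real and integer valuations, and even if budgets cannot be overstated.
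\end{thm}

\begin{proof}
Suppose there is such an auction. For each fixed vector of reported budgets, it satisfies the assumptions of Theorem~\ref{thm:unique}. For real valuations, Lemma~\ref{lem:example} then shows that bidder~1 with budget $a$ gains by reporting the budget $1$.

For integer valuations, multiply the valuations and both budget vectors of Lemma~\ref{lem:example} by a large integer $M$ that clears all denominators. Measuring money in units of $M$, we obtain auctions for the original budget vectors on a grid of mesh $1/M$. By Theorem~\ref{thm:unique}(b), their utilities at $v$ are within $O(1/M)$ of $u^*(v)$. So the same deviation is profitable for large $M$.
\end{proof}

The numbers of bidders and slots cannot be reduced. With two bidders, or with one slot per round, the instance amounts to selling one divisible item, and the auction of~\cite{BCMX} is Pareto optimal in expectation.

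Our auction may charge a bidder more than the value of what he receives in a particular outcome. For divisible slots this is also unavoidable.

\begin{thm}\label{thm:ir}
Consider two bidders with real valuations and private budgets, and one divisible slot. No auction is incentive compatible in expectation, is ex-post Pareto optimal, and satisfies $p_i\le v_ic_i$ in every realized allocation.
\end{thm}

\appendix

\section{Proof of Lemma~\ref{lem:basic}}

We first consider a grid.

(a) Initially $D(S)\ge g(S)$ for all $S$. As long as this holds, all leftovers are nonnegative by~\eqref{eq:slack}. A raise of $i$ leaves $c_i$ and $\ell_i$ unchanged and sets $D_i$ to $c_i+\ell_i/\gamma_{t+1}$. An exit sets $D_i$ to $c_i$. In both cases the new cap lies between $c_i$ and the old cap, so by~\eqref{eq:c} the inequalities $D(S)\ge g(S)$ are preserved.

Since caps only fall, a tight set stays tight, and its members keep $D_k=c_k$. Unions of tight sets are tight by supermodularity. By~\eqref{eq:slack}, $\ell_k=0$ exactly if $k$ lies in a tight set. A bidder with price zero has $\ell_k=\beta_k>0$ and lies in no tight set. An exit of $k$ sets $\ell_k$ to zero.

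(b) At the end $I$ is tight and $D=c$, so $c$ is a base. Suppose $\ell_i^*>0$, and let $T$ be the largest tight set just before $i$ exits. It contains every bidder of lower valuation and does not contain $i$. At the end $c(T)=g(T)$, so $S=I\setminus T$ is as required.

(c) Let $c_i^0$ be the value of $c_i$ at the first raise of $i$. Until then $D_i=\infty$, so $c_i^0$ depends on neither $\beta_i$ nor $v_i$. The capacity $c_i$ never decreases, and it is constant after $i$ exits. Before that, $\ell_i$ changes only when an operation of another bidder increases $c_i$, and it then falls by $\pi_i$ times the increase. So $s_i$ is the cost of buying each increment of $c_i$ at the current price $\pi_i$.

The report of $i$ only determines when this sequence of increments is cut off. The report $v_i$ takes all increments with a price below $v_i$ and none with a price above $v_i$. All assertions of (c) follow.

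(d) Put $s_i^{(t)}=s_i$ and note that $s_i^{(0)}=0$. At price $\gamma_m$, with $1\le m\le t$, the bidder spends $s_i^{(m)}-s_i^{(m-1)}$. Hence
\[
v_ic_i-s_i=v_ic_i^0+\sum_{m=1}^t\Bigl(\frac{v_i}{\gamma_m}-1\Bigr)\bigl(s_i^{(m)}-s_i^{(m-1)}\bigr),
\]
and summation by parts gives (d).

(e) Choose $\pi_0>0$ smaller than every $v_k$ and every $\beta_k/F$. While all prices are at most $\pi_0$, all caps exceed $F$. Then $c_i=g(\{i\})$ and $w_i=\beta_i+\pi_ig(\{i\})$, both on a grid and in the continuous auction. On $[\pi_0/2,\max_kv_k]$ the right-hand side of $dw/d\pi=c$ is Lipschitz in $(\pi,w)$ on bounded sets, and it is bounded along the runs. Raising all prices by $h$ changes $w$ by $hc+O(h^2)$, and each of the $n$ exits is a Lipschitz map. The usual error bound for Euler's method gives (e).

It remains to prove (b) and (c) for the continuous auction, where we put $c_i^0=g(\{i\})$. They follow by taking limits. For (b), if $\ell_i^*>0$, the same holds on all sufficiently fine grids, and we pass to a subsequence on which $S$ is constant. For truthfulness, we use grids that also contain the false report. For the last assertion of (c), all sufficiently fine grids satisfy $s_i\ge(\pi_0/2)(c_i-g(\{i\}))$. \qed

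\section{Proof of Lemma~\ref{lem:key}}\label{app:key}

All runs below stop at the fixed moment, which we call the end. Let $T(\beta)$ be the set of bidders whose leftover is zero at the end. Fix a set $T\not\ni i$ that contains all bidders who have exited, put $K=I\setminus T$, and fix $\beta_T>0$. We determine the distribution of $w_K$ on the event $T(\beta)=T$.

Define the \emph{split run} by one change to the auction: for $k\in T$, the maximum in~\eqref{eq:c} ranges only over subsets of $T$. The bidders of $T$ then carry out a clinching auction among themselves. Their states depend only on $\beta_T$, and their caps never increase, by the proof of Lemma~\ref{lem:basic}(a).

The bidders of $K$ undergo only raises. So the split run defines a map $\Psi:\R^K\to\R^K$ from initial to final wealths, which is a composition of maps
\[
w_k\mapsto w_k+h\,c_k,\qquad h>0 .
\]
Here $c_k$ is a continuous nonincreasing function of the coordinates other than $k$. Each such map preserves Lebesgue measure, by Fubini's theorem, and has the inverse $w_k\mapsto w_k-h\,c_k$. If $z'\ge z$, applying this inverse to both points decreases no coordinate of $z'-z$. Hence $\Phi:=\Psi^{-1}$ preserves Lebesgue measure and satisfies
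\begin{equation}\label{eq:mono}
\Phi(z+\delta e_i)\ge\Phi(z)+\delta e_i\qquad(z\in\R^K,\ \delta\ge0),
\end{equation}
where $e_i$ is the $i$-th unit vector. Let $\Omega$ be the set of those $z\in\R^K$ for which the final state of the split run with $w_K=z$ has $\ell_k>0$ for all $k\in K$.

\begin{clm}
For $\beta_K\in\R^K$ the following are equivalent:
(i) $\beta_K>0$ and $T(\beta)=T$;
(ii) $T$ is tight at the end of the split run, and $\Psi(\beta_K)\in\Omega$.
If they hold, the split run coincides with the real run.
\end{clm}

\begin{proof}
Consider the condition
\begin{equation}\label{eq:star}
D(S)\ge g(S\cup T)-g(T)\qquad\text{for all }S\subseteq K .
\end{equation}
It persists when caps increase. By supermodularity it implies, for every $S\subseteq I$,
\[
g(S)-g(S\cap T)\le g(S\cup T)-g(T)\le D(S\setminus T).
\]
So for $k\in T$ the set $S\cap T$ is at least as good as $S$ in~\eqref{eq:c}, and the two definitions of $c_k$ agree.

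Assume (i). At the end of the real run, $T$ is tight and $D(S\cup T)\ge g(S\cup T)$, so~\eqref{eq:star} holds. By Lemma~\ref{lem:basic}(a) it holds at all earlier moments too. Hence the runs coincide, and (ii) follows.

Assume (ii). At the end of the split run,~\eqref{eq:star} holds by~\eqref{eq:slack}. Now undo the operations one at a time. Undoing an operation of a bidder in $T$ does not lower his cap. Undoing a raise of $k\in K$ keeps $c_k$ and $\ell_k>0$, and so does not lower $D_k=c_k+\ell_k/\pi_k$. Raising one cap cannot decrease the leftover of another bidder. By induction,~\eqref{eq:star} holds throughout, and all leftovers in $K$ are positive throughout. In particular $\beta_K>0$ and the runs coincide, which gives (i).
\end{proof}

Whether $T$ is tight at the end of the split run depends only on $\beta_T$. If it is not, the event $T(\beta)=T$ does not occur. If it is, then by the claim the distribution of $w_K$, given $\beta_T$ and restricted to this event, has the density
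\[
\mathbf 1_\Omega(z)\,\rho(\Phi(z)),\qquad\text{where}\quad\rho(y)=\prod_{k\in K}\frac{e^{-y_k/b_k}}{b_k}.
\]

Let $x,\delta\ge0$. Translation by $\delta e_i$ maps $\Omega\cap\{\ell_i>x\}$ \emph{onto} $\Omega\cap\{\ell_i>x+\delta\}$. Indeed, it adds $\delta$ to $\ell_i$ and decreases no other leftover. Conversely, subtract $\delta e_i$ from a point of the second set. Then $\ell_i>x\ge0$, so $D(S)>g(S)$ for all $S\ni i$. Sets that do not contain $i$ are unaffected. By~\eqref{eq:slack} the point is therefore still in $\Omega$.

For $z\in\Omega$ define
\[
\lambda_\delta:=e^{\delta/b_i}\,\frac{\rho(\Phi(z+\delta e_i))}{\rho(\Phi(z))},
\]
which lies in $(0,1]$ by~\eqref{eq:mono}. We integrate over $z$ and $\beta_T$ and sum over $T$ to obtain
\begin{equation}\label{eq:ratio}
\Pr[\ell_i>x+\delta]=e^{-\delta/b_i}\,\E\bigl[\mathbf 1_{\{\ell_i>x\}}\lambda_\delta\bigr]\le e^{-\delta/b_i}\Pr[\ell_i>x].
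\end{equation}
This proves the lemma. \qed

\medskip\noindent{\bf Sampling the payments.}
Take the moment just before the exit of $i$, put $x=0$ in~\eqref{eq:ratio}, and integrate over $\delta$. This gives $\E\,\ell_i^*=b_i\,\E[\mathbf 1_{\{\ell_i^*>0\}}\lambda_\delta]$, where $\delta$ is now a fresh exponential variable with mean $b_i$. So in Step~3 we may use $\lambda_\delta$ in place of $q_i$ without changing the expected payment. To compute $\lambda_\delta$, we add $\delta$ to $w_i$ and undo the raises of the bidders in $K$, using the recorded states of the bidders in $T$.

\section{Proof of Theorem~\ref{thm:unique}}

Let $(c,p)$ be the expected allocation of the given auction, and let $u_i=v_ic_i-p_i\ge0$. Stars denote the same quantities for the continuous clinching auction, which also satisfies the assumptions. Put
\[
\Delta(v)=\sum_{i\in I}|u_i(v)-u_i^*(v)|,\qquad \Lambda=\frac{2F}{\min_ib_i}.
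\]

\begin{clm}\label{clm:lip}
If $v$ is tie-free, then $|c_i(v)-c_i^*(v)|\le\Lambda\Delta(v)$ for all $i$.
\end{clm}

\begin{proof}
Let $\hat D_k=\min\{F,(b_k+u_k)/v_k\}$. Since $p_k\le b_k$, we have $c_k\le\hat D_k$, with equality if $p_k=b_k$. Let $H$ consist of all bidders whose valuation exceeds some threshold. We show that
\begin{equation}\label{eq:greedy}
c(H)=\min_{S\subseteq H}\bigl(f(S)+\hat D(H\setminus S)\bigr).
\end{equation}
The inequality ``$\le$'' is clear. For the converse, let $S$ be the union of the sets that Lemma~\ref{lem:po} provides for the bidders $k\in H$ with $p_k<b_k$. Then $S\subseteq H$, $c(S)=f(S)$, and $c_k=\hat D_k$ on $H\setminus S$.

As $v$ is tie-free, $c_i$ is a difference of two expressions of the form~\eqref{eq:greedy}. Hence $|c_i-c_i^*|\le2\sum_k|\hat D_k-\hat D_k^*|$. If $v_k\le b_k/F$, then $\hat D_k=\hat D_k^*=F$. Otherwise $|\hat D_k-\hat D_k^*|\le|u_k-u_k^*|/v_k\le(F/b_k)|u_k-u_k^*|$.
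\end{proof}

We prove (b). Fix $v_{-i}$ and write $h_m=\gamma_{m+1}-\gamma_m$. Incentive compatibility gives
\[
h_mc_i(\gamma_m)\le u_i(\gamma_{m+1})-u_i(\gamma_m)\le h_mc_i(\gamma_{m+1}).
\]
Individual rationality and $p_i\ge0$ give $0\le u_i(\gamma_1)\le\varepsilon c_i(\gamma_1)$. The function $c_i$ is nondecreasing and bounded by $F$, so summing yields
\[
0\le u_i(\gamma_t)-\sum_{m=1}^{t-1}h_mc_i(\gamma_m)\le\varepsilon F .
\]
The same holds for the starred quantities.

Let $y$ be a tie-free grid profile. For each $i$, at most $n-1$ of the profiles $(\gamma_m,y_{-i})$ have a tie, and each of them contributes at most $\varepsilon F$ to the difference of the two sums. By Claim~\ref{clm:lip},
\[
\Delta(y)\le n^2F\varepsilon+\Lambda\sum_{i\in I}\sum_{m}h_m\,\Delta(\gamma_m,y_{-i}),
\]
where the inner sum runs over those $m\ge1$ with $\gamma_m<y_i$ for which the profile is tie-free.

Put $\mu=2n\Lambda$, and let $A$ be the maximum of $\Delta(y)e^{-\mu y(I)}$ over the finitely many tie-free grid profiles $y\le v$. Since $\sum_{m:\gamma_m<y_i}h_me^{\mu\gamma_m}\le e^{\mu y_i}/\mu$, the last inequality gives
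\[
A\le n^2F\varepsilon+\frac{n\Lambda}{\mu}A=n^2F\varepsilon+\frac A2 .
\]
Hence $\Delta(v)\le2n^2F\varepsilon\,e^{\mu v(I)}$, which is (b).

For (a), restrict the auction to grids that contain $v_1,\dots,v_n$ and let $\varepsilon\to0$. Then $\Delta(v)=0$. By Claim~\ref{clm:lip} the capacities agree, and therefore so do the payments. \qed

\section{Proof of Lemma~\ref{lem:example}}

In this instance $g$ is $0$ on singletons, $1$ on pairs, and $9$ on $I$. For $\{i,j,k\}=I$ we thus have
\[
c_i=\max\{0,\ 1-D_j,\ 1-D_k,\ 9-D_j-D_k\}.
\]
We follow the continuous auction, before any exit, for the budgets $(a,8,38)$ with $a\ge1$ close to $1$. The caps are continuous and nonincreasing in $\pi$. We determine the price at which bidder~1 starts to clinch.

Nothing is clinched up to the price $(a+8)/9\le a$. At that price $D_1+D_2=9$ and $D_1,D_2\le8$. So from then on $c_3=9-D_1-D_2$.

\medskip\noindent{\bf Stage 1.}
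As long as $D_2\ge1$ and $D_3\ge8$, we have $c_1=0$, $w_1=a$, and $c_2=\max\{0,1-a/\pi\}$. We integrate $dw_i/d\pi=c_i$. For $\pi\ge a$ and $\tau=\ln(\pi/a)$ this gives
\begin{align*}
\pi(D_2-1)&=8-a-a\tau,\\
\pi(D_3-8)&=30-(a+8)\ln\frac{9a}{a+8}-8\tau+\frac{a\tau^2}{2}=:\varphi(a,\tau).
\end{align*}
We have $\varphi(1,\tau)=(\tau-6)(\tau-10)/2$. At $(a,\tau)=(1,6)$ the partial derivatives are $\partial_a\varphi=10$ and $\partial_\tau\varphi=-2$. So the first zero $\tau_1(a)$ of $\varphi(a,\cdot)$ is smooth near $a=1$, with
\[
\tau_1(1)=6,\qquad\tau_1'(1)=5 .
\]
At the price $\pi_1=ae^{\tau_1}$, the number $y_1:=\pi_1(D_2-1)=8-a-a\tau_1$ is close to $1$ and hence positive. So Stage~1 ends at $\pi_1$, with $D_3=8$.

\medskip\noindent{\bf Stage 2.}
From now on $D_3\le8$ and $D_1\le1$, so $c_2=9-D_1-D_3$. Then $c_2-c_3=D_2-D_3$. Since $dD_i/d\pi=(c_i-D_i)/\pi$, the difference $D_2-D_3$ is constant.

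Put $y=\pi(D_2+D_3-9)$, so that $y(\pi_1)=y_1$. While $y\ge0$, each of $D_2$ and $D_3$ has fallen by at most $y_1/(2\pi_1)$ since the price $\pi_1$. Both therefore exceed $1$, and $c_1=0$. In this range
\[
\frac{dy}{d\pi}=c_2+c_3-9=-\frac{y+2a}{\pi},
\]
so $\pi(y+2a)$ is constant. Hence $y$ reaches zero, with negative derivative, at the price
\[
\pi^*(a)=\frac{\pi_1(y_1+2a)}{2a}=\frac12\,e^{\tau_1}\,(8+a-a\tau_1).
\]
Beyond this price $D_2+D_3<9$. Thus $c_1=0$ for $\pi\le\pi^*(a)$ and $c_1>0$ for $\pi>\pi^*(a)$.

\medskip
Finally,
\[
\frac{d}{da}\ln\pi^*(a)\Big|_{a=1}=5+\frac{1-6-5}{3}=\frac53>0 .
\]
Choose a rational $a>1$ close enough to $1$ that $\pi^*(1)<\pi^*(a)$. Choose rational valuations with $\pi^*(1)<v_1<\pi^*(a)$ and $v_1<v_2<v_3$. Bidder~1 exits first. Just before he exits, $u_1^*=v_1c_1-\beta_1+\ell_1=w_1-\beta_1=\int_0^{v_1}c_1\,d\pi$. This is zero for the budget $a$ and positive for the budget $1$. \qed

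\section{Proof of Theorem~\ref{thm:ir}}

Suppose there is such an auction, and let the slot have quality $1$. We use only valuations in $(0,2)$. By Lemma~\ref{lem:po}, every realized allocation has $c_1+c_2=1$. Moreover, if the bidder with the lower valuation receives anything, the other bidder pays his whole budget.

First let the budgets be $(2,1)$. Bidder~1 never pays $2$, so bidder~2 receives nothing and has utility zero whenever his valuation $u$ is below $v_1$. Such a bidder must not gain by reporting any $v_2$, and he pays at most $1$. Hence $u\,\E c_2\le1$ for all $u<v_1$, and therefore
\begin{equation}\label{eq:lower}
\E c_1\ge1-1/v_1 .
\end{equation}

Next let $v_1<v_2$ and $b_2=1$, with either budget for bidder~1. If $c_1>0$, then $1=p_2\le v_2c_2$. So
\begin{equation}\label{eq:upper}
c_1\le1-1/v_2\quad\text{and}\quad p_1\le v_1(1-1/v_2)<1 .
\end{equation}
Thus bidder~1 with budget $1$ can safely report the budget $2$, and conversely. His expected utility is therefore the same function $U$ of $v_1\in(0,v_2)$ for both budgets. For $u<v_1$, incentive compatibility and~\eqref{eq:lower} give
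\[
(v_1-u)(1-1/u)\le U(v_1)-U(u)\le(v_1-u)\,\E c_1 ,
\]
where $\E c_1$ is taken at $v_1$ with budget $1$. Letting $u\to v_1$, we see that~\eqref{eq:lower} also holds for the budgets $(1,1)$ when $v_1<v_2$. The same argument with the bidders exchanged gives $\E c_2\ge1-1/v_2$ for these budgets when $v_2<v_1$.

Now fix the budgets $(1,1)$ and $v_1=3/2$. The expected utility of bidder~2 is nonnegative and is, up to a constant, the integral of $\E c_2$ over his valuation. For every $v_2>3/2$ it is therefore at least $\int_1^{3/2}(1-1/u)\,du>0$.

On the other hand, for $v_2\in(3/2,2)$ we have $\E c_1\ge1/3$. By~\eqref{eq:upper}, the event $c_1>0$ then has probability at least $1/(3(1-1/v_2))$, and on this event bidder~2 pays $1$. His expected utility is thus at most
\[
\frac23v_2-\frac1{3(1-1/v_2)} .
\]
This tends to $0$ as $v_2$ decreases to $3/2$, a contradiction. \qed

\end{document}
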